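\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

\title{The Price of Convexity in Estimating Matrices\\ with Biclustering Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times n$ matrix with $k$ row clusters and $k$ column clusters can be estimated from noisy entries at the minimax rate $k^2+n\log k$ by a nonconvex least squares program. Gao, Lu, Ma and Zhou asked whether an efficient convex relaxation can come close. We give an unconditional negative answer for all semidefinite programs of polynomial, and even subexponential, size. Among least squares estimators with a convex penalty of such size, the best rate is exactly $nk$, the rate of the nuclear norm. This holds for every $k$ from $2$ up to $n$ divided by a power of the logarithm of the size. The obstruction persists where estimation is computationally easy. For $k\gg\sqrt{n\log n}$, an elementary polynomial-time estimator beats all these penalties. For $n^{3/4+\delta}\le k\le n^{1-\delta}$, it is minimax optimal, while every small semidefinite relaxation loses a power of $n$. The lower bounds cover both Gaussian data and stochastic block models.
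\end{abstract}

\section{Introduction}

Many data matrices become nearly constant on blocks once their rows and columns are suitably ordered \cite{hartigan}. Expression levels of genes across patients are one example, and the adjacency matrix of a network with communities is another. We study the model
\begin{equation}\label{eq:model}
Y_{ij}=\theta_{ij}+\epsilon_{ij},\qquad i,j\in[n],
\end{equation}
where the errors are independent and centered, and $\theta$ belongs to
\[
\Theta_k(M)=\big\{\theta:\ \theta_{ij}=Q_{z_1(i)z_2(j)},\ z_1,z_2\in[k]^n,\ Q\in[-M,M]^{k\times k}\big\}.
\]

Gao, Lu, Ma and Zhou \cite{glmz}, extending \cite{glz}, proved that least squares over $\Theta_k(M)$ has squared error of order $k^2+n\log k$, and that this is minimax optimal. Their estimator searches over all partitions. The standard convex alternative penalizes the nuclear norm. It uses only the fact that $\theta$ has rank at most $k$, and its error is of order $nk$. The first open problem in \cite{glmz} asks for an efficiently solvable convex relaxation that keeps most of the accuracy of least squares.

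\paragraph{Main contributions}
We consider every convex relaxation that can be written as a semidefinite program (SDP) of size $s$, where $\log(sn)\le(n/k)^\gamma$ and $\gamma>0$ is an absolute constant. No hardness conjecture is used.

First, every such relaxation misses the minimax rate by a power of $k\wedge(n/k)$. Second, the best rate is exactly $nk$ in two broad classes: least squares with a convex penalty, and relaxations that imply a basic nuclear norm inequality. In these classes, biclustering is worth no more than low rank. Third, the lower bounds lie above the error of a simple polynomial-time estimator when $k$ is large. At $k=n^{3/4}$, for instance, the minimax rate $n^{3/2}$ is attained in polynomial time up to a factor $\sqrt{\log n}$, whereas the best convex penalty of size $s$ gives $n^{7/4}$.

The main new ingredient is a perturbation of the biclustering model. It is too small to affect the value of an accurate convex program, yet it hides the clusters from low-degree polynomials, even when they are easy to find in the original data.

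\paragraph{Connection to the literature}
Spectral and nuclear norm estimators were analyzed in \cite{klt,chatterjee,xu}. Luo and Gao \cite{luogao} showed that polynomial estimators of degree $D$ have error at least of order $nk/D^4$ for block models with $k\le\sqrt n$; see also \cite{egv}. Those results do not apply to convex programs. Moreover, Proposition \ref{prop:fast} below shows that no argument based on the hardness of estimation can give the rate $nk$ for much larger $k$.

The statistical cost of relaxation was put forward in \cite{cj}, and lower bounds for specific hierarchies appear in \cite{wgl}. Celentano and Montanari \cite{cm} separated convex penalties from message passing in linear regression with independent coefficients. Our separation is by a power of $n$.

Lower bounds on the size of general SDPs for explicit problems were obtained by Lee, Raghavendra and Steurer \cite{lrs}. Exponential bounds have recently been proved for matching \cite{openai} and for constraint satisfaction \cite{kl}. We borrow from \cite{lrs} the strategy of approximating a positive semidefinite matrix function by low-degree squares, and we prove the version that we need. Passing from a planted distribution to a lower bound for relaxations is the idea of pseudocalibration \cite{bhk,hkp}, used for general linear programs in \cite{bcr}. Hiding a signal by reducing the variance in some directions is an idea from the quiet plantings of \cite{bkw,bbkmw}.

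\paragraph{Organization}
Section \ref{sec:method} defines the estimators and Section \ref{sec:main} states the main results. Section \ref{sec:ext} treats networks and widths of convex sets. Section \ref{sec:disc} describes what remains open. The proofs are in Section \ref{sec:pf}, and two auxiliary lemmas are established in the appendix.

\paragraph{Notation}
For matrices, $\norm{\cdot}$, $\norm{\cdot}_{\rm op}$ and $\norm{\cdot}_*$ are the Frobenius, operator and nuclear norms, and $\iprod{A}{B}=\Tr A^TB$. We put $N=n^2$, $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The law of $Y$ is $\Prob_\theta$. For a scalar or matrix function $F$, we write $\norm{F}_{L^p}=(\E_0\norm{F(Y)}^p)^{1/p}$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Convex relaxations of least squares}\label{sec:method}

We treat two cases of \eqref{eq:model} together. In the \emph{Gaussian case}, the errors are i.i.d.\ $N(0,1)$. In the \emph{binary case}, $Y_{ij}\in\{-1,1\}$. The parameter space is $\Theta=\Theta_k(1/2)$, and the risk is
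\[
\mathcal R(\hat\theta)=\sup_{\theta\in\Theta}\E_\theta\norm{\hat\theta-\theta}^2 .
\]
By scaling, our Gaussian lower bounds hold with an extra factor $\sigma^2$ for noise variance $\sigma^2$ and any $M\ge\sigma/2$.

A convex set has \emph{size at most $s$} if it is an affine image of an affine section of the cone of $s\times s$ positive semidefinite matrices. This allows linear, second-order cone and semidefinite constraints, as well as auxiliary variables. The coefficients are arbitrary real numbers, and no symmetry is required. Intersecting with a Frobenius ball adds at most $N+1$ to the size.

Least squares maximizes $\iprod{Y}{\nu}-u$ over the pairs $(\nu,u)=(\theta,\norm{\theta}^2/2)$ with $\theta\in\Theta$. A convex relaxation replaces these pairs by a convex set. Accordingly, a measurable $\hat\theta$ is an \emph{SDP estimator of size $s$} if, for every $Y$,
\begin{equation}\label{eq:sdp}
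(\hat\theta,\hat u)\in\argmax_{(\nu,u)\in\cK}\big\{\iprod{Y}{\nu}-u\big\}
\end{equation}
for some $\hat u$, where $\cK\subset\R^{n\times n}\times\R$ has size at most $s$. The set $\cK$ may depend on $n$ and $k$ but not on $Y$. We do not require it to contain the original pairs. The definition includes the mean of an optimal pseudo-distribution at any level of the sum-of-squares hierarchy for least squares. With size $\exp(O(n\log k))$, it includes least squares itself, by taking the convex hull.

We single out two classes. Fix an absolute constant $C_*$ so large that $\lambda=C_*\sqrt n$ satisfies $\Prob_\theta(\norm{Y-\theta}_{\rm op}>\lambda/2)\le e^{-n}$ in both cases.

A \emph{penalized estimator of size $s$} is
\begin{equation}\label{eq:pen}
\hat\theta=\argmin_\nu\Big\{\tfrac12\norm{Y-\nu}^2+\pen(\nu)\Big\},
\end{equation}
where the convex function $\pen$ has an epigraph of size at most $s$. It may take the value $+\infty$, so constraints are allowed.

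An SDP estimator is \emph{rank-aware} if $(0,0)\in\cK$ and
\begin{equation}\label{eq:aware}
u\ge\lambda\norm{\nu}_*-\lambda^2k/2\qquad\text{for all }(\nu,u)\in\cK .
\end{equation}
This inequality follows from $2u\ge\norm{\nu}_*^2/k$, which is valid for least squares. For example, it holds whenever the relaxation has matrix variables $P,G$ with
$\left(\begin{smallmatrix}P&\nu\\ \nu^T&G\end{smallmatrix}\right)\succeq0$, $\Tr P\le k$ and $\Tr G\le 2u$.
The penalty $\lambda\norm{\nu}_*$ gives an estimator of size $O(n^2)$ in both classes.

\section{Main results}\label{sec:main}

Throughout, $n$ exceeds an absolute constant, $2\le k\le n$, and
\begin{equation}\label{eq:size}
\log(sn)\le(n/k)^\gamma ,
\end{equation}
where $\gamma=10^{-5}$. We have not tried to optimize numerical exponents. Condition \eqref{eq:size} admits every polynomial size when $k\le n/(\log n)^C$. It admits size $\exp(n^{c\delta})$ when $k\le n^{1-\delta}$.

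\begin{thm}\label{thm:all}
In both the Gaussian and the binary case, every SDP estimator of size $s$ satisfies
\[
\mathcal R(\hat\theta)\ge c\Big\{n\,(k\wedge n^{1/100})+k^2(n/k)^\gamma\Big\}.
\]
The same bound holds for the capped loss $\norm{\hat\theta-\theta}^2\wedge nk$.
\end{thm}

Both terms of the minimax rate are thus inflated, and the risk exceeds that rate by a factor of at least $c\,(k\wedge n/k)^\gamma$. The statement about the capped loss also rules out high probability guarantees of the kind proved in \cite{glmz}. For $k\le n^{1/100}$, the bound is of order $nk$. The next theorem gives this order for all $k$ in our two classes.

\begin{thm}\label{thm:sharp}
In both cases, $\mathcal R(\hat\theta)\ge c\,nk$ if
\begin{enumerate}
\item[(a)] $\hat\theta$ is a penalized estimator of size $s$, or
\item[(b)] $\hat\theta$ is a rank-aware SDP estimator of size $s$.
\end{enumerate}
The penalty $\lambda\norm{\nu}_*$ achieves $\mathcal R(\hat\theta)\le C\,nk$.
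\end{thm}

The upper bound is well known; see \cite{klt}.

\paragraph{Comparison with polynomial time}
Consider the following procedure in the Gaussian case, with $\Delta=C\sqrt{n\log n}$. Pick an unassigned row $i$, form a group from all unassigned rows $i'$ with $\norm{Y_{i\cdot}-Y_{i'\cdot}}^2\le2n+\Delta$, and repeat. Group the columns in the same way, and let $\check\theta$ average $Y$ over the resulting blocks. Grouping rows by estimated distances is a familiar device \cite{acc,zlz}. We record its error only as a benchmark.

\begin{proposition}\label{prop:fast}
The estimator $\check\theta$ takes $O(n^3)$ arithmetic operations and satisfies
$\mathcal R(\check\theta)\le C(k^2+n^{3/2}\sqrt{\log n})$.
\end{proposition}

Combining this with the two theorems gives the following separation.

\begin{corollary}\label{cor:sep}
Consider the Gaussian case. Fix $\delta>0$, and let $n$ be large and $\log s\le n^{\gamma\delta/2}$.
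\begin{enumerate}
\item[(a)] If $n^{1/2+\delta}\le k\le n^{1-\delta}$, every penalized or rank-aware estimator of size $s$ has
$\mathcal R(\hat\theta)\ge c\,n^\delta(\log n)^{-1/2}\,\mathcal R(\check\theta)$.
\item[(b)] If $n^{3/4+\delta}\le k\le n^{1-\delta}$, then $\check\theta$ is minimax rate-optimal, and every SDP estimator of size $s$ has
$\mathcal R(\hat\theta)\ge c\,n^{\gamma\delta}\,\mathcal R(\check\theta)$.
\end{enumerate}
\end{corollary}

\paragraph{Why convexity is costly}
The estimator \eqref{eq:sdp} is a subgradient of the optimal value, which is a convex function of $Y$. If the estimator is accurate, a signal of norm $R$ raises this value by about $R^2/2$. By convexity, no perturbation of norm much smaller than $R$ can undo the increase.

We use a signal with $R^2\asymp\beta nk$, where $\beta$ is a small constant. We then shrink the noise by a relative amount of order $\beta$ on a subspace of dimension of order $nk$, chosen to cancel the correlation between rows, and between columns, of the same cluster. This moves the data by only about $\sqrt\beta R$. The result looks like pure noise to low-degree polynomials, and hence to the value of any small SDP, which is a contradiction. The estimator $\check\theta$ escapes because it need not tolerate such perturbations.

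\section{Extensions}\label{sec:ext}

\subsection{Stochastic block models}

Let $X$ be the adjacency matrix of a stochastic block model with $2n$ nodes and at most $2k$ communities. Define SDP estimators and penalized estimators of $\E X$ by \eqref{eq:sdp} and \eqref{eq:pen}, with $X$ in place of $Y$.

\begin{corollary}\label{cor:sbm}
The lower bounds of Theorems \ref{thm:all} and \ref{thm:sharp}(a) hold for the maximal risk $\sup\E\norm{\hat\theta-\E X}^2$ over these models.
\end{corollary}

\subsection{Widths of relaxations}

Convex procedures are often analyzed through the width $w(K)=\E_0\sup_{\nu\in K}\iprod{Y}{\nu}$. The convex hull of $\Theta$ has width $O(n\sqrt{k^2+n\log k})$. The nuclear norm ball of radius $n\sqrt k/2$ contains $\Theta$ and has width of order $n\sqrt{nk}$. No small SDP improves on this ball, even if it contains $\Theta$ only approximately.

\begin{proposition}\label{prop:width}
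Let $K$ have size at most $s+3n^2$ and lie in $\{\norm{\nu}\le2n\}$. If every point of $\Theta$ is within distance $\varepsilon$ of $K$, then $w(K)\ge(cn-\varepsilon)\sqrt{nk}$.
\end{proposition}

\section{Discussion}\label{sec:disc}

\textit{Scope.} Our theorems concern the solution of a convex program. They do not cover arbitrary processing of the data before or after the program is solved. Some such restriction is necessary, since a rounding step with access to $Y$ could compute $\check\theta$. With $k_1$ row clusters and $k_2$ column clusters, Theorem \ref{thm:sharp} holds with $k=k_1\wedge k_2$, because that class contains $\Theta$ and has rank at most $k$.

\textit{Open problems.} For $k>n^{1/100}$ and SDP estimators that are neither penalized nor rank-aware, we prove a polynomial gap but do not determine the exact rate. We expect it to be $nk$. We treat fully observed square matrices, which suffices to answer the question of \cite{glmz} for semidefinite relaxations. The exact dependence on the observation rate, the aspect ratio and the sparsity of a network remains open.

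\section{Proofs}\label{sec:pf}

Let $\Omega$ be the sample space, either $\R^{n\times n}$ or $\{-1,1\}^{n\times n}$. By \eqref{eq:size}, $n/k$ is large when $n$ is large. Put $b=\sqrt{k/n}$ and
\[
(D,\ell,t_0)=\begin{cases}
\big(n^{9/10},\ k^2+3,\ n^{-1/2}\big),& k\le n^{1/100},\\[2pt]
\big((n/k)^{1/6000},\ 3,\ (n/k)^{-\gamma}\big),& k>n^{1/100}.
\end{cases}
\]
Note that $\ell=o(nk)$ and $t_0=o(1)$, uniformly in $k$.

\subsection{A comparison inequality}

We rely on two lemmas, both proved in the appendix. The first constructs the perturbed model.

\begin{lemma}\label{lem:plant}
There are random matrices $(\theta,Y,Y')$, with $Y,Y'\in\Omega$, such that
\begin{enumerate}
\item[(a)] $\theta\in\Theta_k(b)$, $R^2:=\E\norm{\theta}^2\ge cnk$, and $Y$ has law $\Prob_\theta$ given $\theta$;
\item[(b)] $\E\norm{\E[Y'-Y\mid\theta,Y]}^2\le R^2/10^4$;
\item[(c)] $|\E f(Y')|\le e^\ell\norm{f}_{L^{1.1}}$ for every polynomial $f$ of degree at most $D$.
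\end{enumerate}
\end{lemma}

For a set $\cK$, write $\varphi_{\cK}(y)=\sup_{(\nu,u)\in\cK}\{\iprod{y}{\nu}-u\}$.

\begin{lemma}\label{lem:major}
Suppose that $\cK$ has size at most $s'$, that $\norm{\nu}\le1$ on $\cK$, and that $\varphi_\cK$ is finite. Let $\psi=(\varphi_\cK)_+$, $t\in(0,1]$ and $\delta\in(0,1/2)$. There is a polynomial $f$ of degree at most $Ct^{-8/5}\log^3(s'N/\delta)$ with
\[
f(y)\ge\psi(e^{-t}y)\quad\text{for all }y\in\Omega,\qquad
\norm{f}_{L^{1.1}}\le\norm{\psi}_{L^{1.1}}+\delta .
\]
\end{lemma}

Together they give the following inequality.

\begin{lemma}\label{lem:compare}
Suppose that $\cK$ has size at most $s+3n^2$, that $\norm{\nu}\le\Lambda$ on $\cK$, and that $\varphi_\cK$ is finite. Then, for $t\in[t_0,1]$,
\[
\E\varphi_\cK(e^{-t}Y')\le\E_0\varphi_\cK(Y)+C\Lambda\sqrt\ell .
\]
\end{lemma}

\begin{proof}
By scaling, take $\Lambda=1$. A convex $1$-Lipschitz function is sub-Gaussian about its mean under $\Prob_0$, with absolute constants, by the Gaussian and the Talagrand concentration inequalities \cite{blm}. Hence, for $a=\E_0\varphi_\cK+C\sqrt\ell$, the function $\psi=(\varphi_\cK-a)_+$ has $\norm{\psi}_{L^2}\le e^{-\ell}$.

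Shift $u$ by $a$ and apply Lemma \ref{lem:major} with $\delta=e^{-\ell}$. By \eqref{eq:size}, the degree of $f$ is at most $Cn^{0.86}$ if $k\le n^{1/100}$, and at most $C(n/k)^{5\gamma}$ otherwise. Both are below $D$. Lemma \ref{lem:plant}(c) now gives
$\E\varphi_\cK(e^{-t}Y')-a\le\E f(Y')\le2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:all} and Theorem \ref{thm:sharp}(b)}

Let $\varepsilon^2=\sup_{\theta\in\Theta}\E_\theta(\norm{\hat\theta-\theta}^2\wedge nk)$. If $\varepsilon>R/30$, both lower bounds hold. So assume $\varepsilon\le R/30$.

\paragraph{Step 1: truncation.}
All matrices in $\Theta_k(b)$ have norm at most $\sqrt{nk}$. Put $\Lambda=2\sqrt{nk}$, $\cK'=\cK\cap\{\norm{\nu}\le\Lambda\}$ and $\varphi=\varphi_{\cK'}$. Since $\varepsilon^2<nk$, some $y$ has $\norm{\hat\theta(y)}\le\Lambda$. Thus $\varphi$ is finite at that point, and therefore everywhere.

Let $\tilde\theta(y)=\hat\theta(y)$ when $\norm{\hat\theta(y)}\le\Lambda$. Otherwise, let $\tilde\theta(y)$ be the matrix of least norm among the maximizers over the closure of $\cK'$. Then $\tilde\theta(y)$ is a subgradient of $\varphi$ at $y$. For $\theta\in\Theta_k(b)$, in either case,
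\[
\norm{\tilde\theta-\theta}\le3\big(\norm{\hat\theta-\theta}\wedge\sqrt{nk}\big),
\qquad\text{so}\qquad \E_\theta\norm{\tilde\theta-\theta}^2\le9\varepsilon^2 .
\]

\paragraph{Step 2: the signal raises the value.}
Let $\Phi(\theta)=\E_\theta\varphi(Y)$. We claim that $\norm{\nabla\Phi(\theta)-\theta}\le6\varepsilon$ on $\Theta_k(b)$. In the Gaussian case, this follows from $\nabla\Phi(\theta)=\E_\theta\tilde\theta$.

In the binary case, fix an entry $e$. Then $\partial_e\Phi$ is half the expected change of $\varphi$ when $Y_e$ moves from $-1$ to $1$. By convexity, it lies between $\E_\theta[\tilde\theta_e\mid Y_e=-1]$ and $\E_\theta[\tilde\theta_e\mid Y_e=1]$. Both conditioning events have probability at least $1/4$. Hence $(\partial_e\Phi-\theta_e)^2\le4\E_\theta(\tilde\theta_e-\theta_e)^2$, and summing over $e$ proves the claim.

The segment from $0$ to $\theta$ stays in $\Theta_k(b)$. Integrating along it gives $\Phi(\theta)-\Phi(0)\ge\norm{\theta}^2/2-6\varepsilon\norm{\theta}$. Under the law of Lemma \ref{lem:plant}, we obtain
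\begin{equation}\label{eq:raise}
\E\varphi(Y)-\E_0\varphi(Y)\ge0.3R^2 .
\end{equation}

\paragraph{Step 3: comparison.}
Write $\tilde\theta=\tilde\theta(Y)$. The subgradient inequality gives
\[
\varphi(e^{-t_0}Y')\ge\varphi(Y)+e^{-t_0}\iprod{\tilde\theta}{Y'-Y}-(1-e^{-t_0})\iprod{\tilde\theta}{Y}.
\]
By Lemma \ref{lem:plant}(b), $|\E\iprod{\tilde\theta}{Y'-Y}|\le(R+3\varepsilon)R/100\le0.011R^2$. Also $\Lambda\sqrt\ell=o(R^2)$. Combining these facts with \eqref{eq:raise} and Lemma \ref{lem:compare} yields
\begin{equation}\label{eq:key}
\E\iprod{\tilde\theta}{Y}\ge\frac{R^2}{4t_0}.
\end{equation}

\paragraph{Step 4: all SDP estimators.}
The entries of $Y$ have conditional variance at most one, so
\[
\E\iprod{\tilde\theta}{Y}=\E\iprod{\tilde\theta-\theta}{Y-\theta}+\E\iprod{\tilde\theta}{\theta}\le3n\varepsilon+2R^2 .
\]
With \eqref{eq:key}, this gives $\varepsilon\ge ck/t_0$. Thus $\varepsilon^2\ge c\,(nk\wedge k^2t_0^{-2})$ whether or not $\varepsilon\le R/30$.

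For $k\le n^{1/100}$, this bound is $cnk$. For larger $k$, it is at least $ck^2(n/k)^\gamma$. In that range we may also apply the first case to the subclass with $\lfloor n^{1/100}\rfloor$ clusters, which gives $cn^{1.01}$. Theorem \ref{thm:all} follows.

\paragraph{Step 5: rank-aware estimators.}
Since $(0,0)\in\cK'$, we have $\varphi\ge0$. Inequality \eqref{eq:aware} passes to the closure of $\cK'$. So, on the event $\norm{Y-\theta}_{\rm op}\le\lambda/2$,
\[
\lambda\norm{\tilde\theta}_*-\lambda^2k/2\le\iprod{\tilde\theta}{Y}\le\tfrac\lambda2\norm{\tilde\theta}_*+\Lambda^2 .
\]
It follows that $\iprod{\tilde\theta}{Y}\le\lambda^2k/2+2\Lambda^2$ on this event. Its complement contributes at most $C\Lambda ne^{-n/2}$ to the expectation. Hence $\E\iprod{\tilde\theta}{Y}\le Cnk$, which contradicts \eqref{eq:key} because $t_0=o(1)$. Therefore $\varepsilon>R/30$, and Theorem \ref{thm:sharp}(b) is proved. \qed

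\subsection{Proofs of Proposition \ref{prop:width} and Theorem \ref{thm:sharp}(a)}

\begin{proof}[Proof of Proposition \ref{prop:width}]
Let $\nu(\theta)$ be the point of the closure of $K$ nearest to $\theta/(2b)\in\Theta$. By Lemma \ref{lem:plant}, $\E\norm{\E[Y'\mid\theta]-\theta}^2\le R^2/10^4$. Consequently,
\[
\E\sup_{\nu\in K}\iprod{Y'}{\nu}\ge\E\iprod{Y'}{\nu(\theta)}\ge\frac{0.99R^2}{2b}-1.01R\varepsilon .
\]
Apply Lemma \ref{lem:compare} to $K\times\{0\}$ with $t=1$ and $\Lambda=2n$. The claim follows from $R^2/b\ge cn\sqrt{nk}$, $R\le\sqrt{nk}$ and $\ell=o(nk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\varepsilon^2=\mathcal R(\hat\theta)$. We may assume $\varepsilon\le n$. Optimality in \eqref{eq:pen} means that
\begin{equation}\label{eq:subgrad}
\pen(\nu)\ge\pen(\hat\theta)+\iprod{Y-\hat\theta}{\nu-\hat\theta}\qquad\text{for all }\nu .
\end{equation}
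This inequality bounds $\pen(\hat\theta)$ above and below by integrable variables. Put $a=\E_0\pen(\hat\theta)$.

Fix $\theta\in\Theta$. Take independent $Y_0\sim\Prob_0$ and $Y_1\sim\Prob_\theta$, with estimates $\nu_0$ and $\nu_1$. Write $\xi=Y_1-\theta$ and $\zeta=\nu_1-\theta$. By \eqref{eq:subgrad},
\[
\E\pen(\nu_1)-a\le\E\iprod{\xi-\zeta}{\theta+\zeta-\nu_0}
\le\E\iprod{\xi}{\zeta}-\E\iprod{\zeta}{\theta-\nu_0}\le3n\varepsilon .
\]
By Jensen's inequality, $\E\nu_1$ belongs to
\[
K=\{\nu:\ \pen(\nu)\le a+3n\varepsilon,\ \norm{\nu}\le2n\}.
\]
It is within $\varepsilon$ of $\theta$, so Proposition \ref{prop:width} applies to $K$. On the other hand, \eqref{eq:subgrad} at $Y_0$ shows that every $\nu\in K$ satisfies
\[
\iprod{Y_0}{\nu}\le a+3n\varepsilon-\pen(\nu_0)+2n\norm{\nu_0}+\iprod{Y_0}{\nu_0}.
\]
Taking expectations gives $w(K)\le6n\varepsilon$. Hence $(cn-\varepsilon)\sqrt{nk}\le6n\varepsilon$, and $\varepsilon\ge c\sqrt{nk}/7$.
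\end{proof}

\subsection{Proofs of the upper bounds and Corollary \ref{cor:sbm}}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
The estimator soft-thresholds the singular values of $Y$ at $\lambda$. If $\norm{Y-\theta}_{\rm op}\le\lambda/2$, it has rank at most $k$ and $\norm{\hat\theta-\theta}_{\rm op}\le2\lambda$. Then $\norm{\hat\theta-\theta}^2\le8k\lambda^2$. The complementary event is negligible because $\norm{\hat\theta}\le\norm{Y}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
By Gaussian and chi-squared tail bounds, with probability at least $1-n^{-4}$,
\[
\big|\norm{Y_{i\cdot}-Y_{i'\cdot}}^2-2n-\norm{\theta_{i\cdot}-\theta_{i'\cdot}}^2\big|\le\Delta
\]
for all $i\ne i'$, and likewise for columns. On this event, each step exhausts the true cluster of the chosen row, so there are at most $k$ groups. Each row of $\theta$ is within squared distance $2\Delta$ of the chosen row of its group.

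Let $P_1,P_2$ be the projections that average over row and column groups. Then $\check\theta=P_1YP_2$ and
\[
\norm{\theta-P_1\theta P_2}\le\norm{\theta-P_1\theta}+\norm{\theta-\theta P_2}\le2\sqrt{2n\Delta}.
\]
Moreover, $\norm{P_1(Y-\theta)P_2}^2$ is bounded by the maximum of at most $k^{2n}$ chi-squared variables with at most $k^2$ degrees of freedom. This maximum has mean $O(k^2+n\log k)$. The complementary event contributes $O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sbm}]
Let $J$ be the $n\times n$ matrix of ones. Given binary data $Y$, let $X$ have zero diagonal blocks and off-diagonal blocks $(J+Y)/2$ and its transpose. This is a block model with at most $2k$ communities. For a $2n\times2n$ matrix $\nu$, put $\nu'=\nu_{12}+\nu_{21}^T-J$. Then $\norm{\nu'-\theta}^2\le2\norm{\nu-\E X}^2$, and
\begin{align*}
2(\iprod{X}{\nu}-u)&=\iprod{Y}{\nu'}-(2u-\iprod{J}{\nu'})+\iprod{J+Y}{J},\\
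\norm{X-\nu}^2&=\tfrac12\norm{Y-\nu'}^2+\tfrac12\norm{\nu_{12}-\nu_{21}^T}^2+\norm{\nu_{11}}^2+\norm{\nu_{22}}^2 .
\end{align*}
The first identity turns an SDP estimator for $X$ into one for $Y$ of the same size. After partial minimization, the second does the same for penalized estimators, with size $s+O(n^2)$. The proofs above use \eqref{eq:size} only up to a constant factor, so both lower bounds apply.
\end{proof}

\appendix
\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:plant}}

Let $h$ be the largest power of two with $2h+1\le k$, and let $h=1$ if $k=2$. Put $m=\lfloor n/h\rfloor$ and $n'=mh$. Then $k/4\le h\le k/2$, $m\ge n/k$ and $n'\ge n/2$. We work in the top left $n'\times n'$ block. Outside it, the signal is zero and both data matrices equal the same independent noise.

Split $[n']$ into $m$ groups of size $h$. Assign labels $z_i\in[h]$ by an independent uniform bijection on each group, and draw independent uniform signs $\eta_i$. Define
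\[
U_{ia}=\eta_i\mathbf 1\{z_i=a\}/\sqrt m,\qquad A=mUU^T-I .
\]
The columns of $U$ are orthonormal. The matrix $A$ has zero diagonal, off-diagonal entries $\eta_i\eta_{i'}\mathbf 1\{z_i=z_{i'}\}$, and eigenvalues $m-1$ and $-1$. Let $(V,B)$ be an independent copy of $(U,A)$. Every matrix $UQV^T$, padded with zeros, has at most $k$ row clusters and $k$ column clusters. A tilde will denote a further independent copy.

The following estimate is the reason that the perturbed model is hard to detect.

\begin{lemma}\label{lem:trace}
Let $\tau_j=m^{-j}\Tr[(A\tilde A)^j]$. If $q$ is even and $(3jq)^{50}\le(m\wedge h)/2$, then $(\E\tau_j^q)^{1/q}\le32^j\sqrt q$.
\end{lemma}

\begin{proof}
Put $w=jq$. Expanding the $q$ traces gives $2w$ index positions, arranged in $q$ cycles of length $2j$. Let $\alpha$ be the involution that pairs the two positions of each factor $A$, and define $\tilde\alpha$ similarly for $\tilde A$. An assignment of rows to positions has nonzero expectation only if paired positions receive different rows and each row is used an even number of times. Its \emph{pattern} is the partition of the positions according to their rows.

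\emph{The weight of a pattern.} Suppose that the pattern has $v$ classes, so $v\le w$. The pairs of $\alpha$ form a loopless multigraph on the classes with no isolated vertex. Let $\kappa\le v/2$ be its number of components, and define $\tilde\kappa$ similarly. Set
\[
g=w-\kappa-\tilde\kappa=(w-v)+(v-\kappa-\tilde\kappa).
\]
Both terms on the right are nonnegative. Since $v\le h/2$, any prescribed labels on $v$ rows have probability at most $(2/h)^v$. The labels must be constant on components. Hence the pattern contributes at most
\begin{equation}\label{eq:weight}
(mh)^v\,4^vh^{\kappa+\tilde\kappa-2v}\le4^wm^w(m\wedge h)^{-g}.
\end{equation}

\emph{The number of patterns with a given $g$.} Choose an involution $\sigma$ without fixed points that pairs positions within classes. The pattern is recovered from $\sigma$ by $w-v\le g$ mergers, which can be chosen in at most $w^{2g}$ ways. Call a position \emph{bad} if $\sigma$ fails to commute there with $\alpha$ or with $\tilde\alpha$.

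An $\alpha$-component contains an even number $x\ge4$ of positions. If $x=4$, it consists of two classes of size two that are exchanged by $\alpha$, so $\sigma$ and $\alpha$ commute on it. Otherwise $x\le3(x-4)$. Summing over the components of both kinds, the number of bad positions is at most
\[
3(2w-4\kappa)+3(2w-4\tilde\kappa)=12g .
\]

At a position that is not bad, the value of $\sigma$ determines its values at both neighbors. On the cycles that contain a bad position, it therefore suffices to list the bad positions and one position from each remaining arc, together with their images. There are at most $(3w)^{48g}$ such lists. The other cycles are permuted among themselves by $\sigma$. On them, $\sigma$ is determined by an involution of the cycles and the image of one position per cycle. This gives at most $2^qq^{q/2}(2j)^q$ choices.

Multiplying by \eqref{eq:weight} and summing over $g$, we find
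\[
\E\tau_j^q\le4^w(4j)^qq^{q/2}\sum_{g\ge0}\Big(\frac{(3w)^{50}}{m\wedge h}\Big)^g\le(32^j\sqrt q)^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Let $\beta>0$ be a small absolute constant. Until it is fixed, $c$ and $C$ do not depend on it. Let $W$ be an independent standard Gaussian matrix. We first construct a signal $\theta^\circ$, data $Z=\theta^\circ+W$, and perturbed data $Z'$.

\paragraph{Step 1: construction.}
If $k\le n^{1/100}$, let $H$ be an $h\times h$ Hadamard matrix with entries $\pm1$. Set
\[
\theta^\circ=\sqrt{\beta m}\,UHV^T,\qquad Z'=Z .
\]

If $k>n^{1/100}$, let $G$ be an independent $h\times h$ standard Gaussian matrix. Set
\[
\theta^*=\sqrt{\beta(m-1)^2/m}\;UGV^T,
\]
and define $\theta^\circ$ in the same way with the entries of $G$ clipped at $\pm\beta^{-1/2}$. Let $\Pi_1,\Pi_2,\Pi_3$ be the eigenprojections of $A\otimes B$ for the eigenvalues $(m-1)^2$, $-(m-1)$ and $1$. Their ranks are $h^2$, $2h(n'-h)$ and $(n'-h)^2$. Viewing matrices as vectors, put
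\[
Z'=\theta^*+\Gamma W,\qquad
\Gamma=\Pi_1+\sqrt{1-\beta(m-1)/m}\;\Pi_2+\sqrt{1+\beta/m}\;\Pi_3 .
\]
Given $U$ and $V$, the covariance of $\theta^*$ is $\beta(m-1)^2\Pi_1/m$. Therefore
\begin{equation}\label{eq:cov}
Z'\mid U,V\ \sim\ N(0,I+S),\qquad S=\frac\beta m\,A\otimes B .
\end{equation}
Using $|\sqrt{1+x}-1|\le|x|$ and $\E(|G_{11}|-\beta^{-1/2})_+^2\le3\beta$, we get
\begin{equation}\label{eq:small}
\norm{\Gamma-I}^2\le3\beta^2n'h,\qquad \E\norm{\theta^*-\theta^\circ}^2\le3\beta^2n'h .
\end{equation}
In both regimes, the entries of $\theta^\circ$ are bounded by $m^{-1/2}\le b$, and $\E\norm{\theta^\circ}^2\ge c\beta n'h$.

\paragraph{Step 2: parts (a) and (b).}
In the Gaussian case, take $(\theta,Y,Y')=(\theta^\circ,Z,Z')$. In the binary case, take $Y=\sign Z$, $Y'=\sign Z'$ and $\theta_e=\rho(\theta_e^\circ)$, where $\rho(x)=\E\sign(x+W_{11})$. Since $|x|/2\le|\rho(x)|\le|x|$ for $|x|\le1/2$, part (a) holds in both cases, with $R^2\ge c\beta n'h$.

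We claim that the left side of (b) is at most $C\beta^2n'h$, which suffices for small $\beta$. Only the regime $k>n^{1/100}$ needs attention. In the Gaussian case, the claim follows from \eqref{eq:small}. In the binary case, write
\[
Z'_e=\Gamma_{ee}Z_e+\Delta_e,\qquad
\Delta_e=\theta^*_e-\Gamma_{ee}\theta_e^\circ+\sum_{e'\ne e}\Gamma_{ee'}W_{e'} .
\]
As $\Gamma_{ee}\ge1/2$, the signs of $Z_e$ and $Z'_e$ can differ only if $|Z_e|\le2|\Delta_e|$. Given $\mathcal G=\sigma(U,V,G,Y)$, the entries of $Z$ are independent with densities bounded by $C$, and $\Delta_e$ does not involve $Z_e$. Thus
\[
|\E[Y'_e-Y_e\mid\mathcal G]|\le C\,\E[|\Delta_e|\mid\mathcal G].
\]
By \eqref{eq:small}, $\sum_e\E\Delta_e^2\le C\beta^2n'h$. Jensen's inequality now proves the claim.

\paragraph{Step 3: Hermite coefficients.}
In the rest of this proof, norms and inner products of functions of $Z$ refer to the standard Gaussian measure. Let $\{H_\alpha\}$ be its orthonormal Hermite basis, and put $L_d=\sum_{|\alpha|=d}\E[H_\alpha(Z')]H_\alpha$. With $D'=\lceil D\log_2(N+1)\rceil$, we show that
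\begin{equation}\label{eq:levels}
\norm{L_d}_{L^2}^2\le2e^{\ell-3}(100\beta)^d\qquad\text{for }d\le D' .
\end{equation}
Write $L_d^\mu$ and $L_d^S$ for the corresponding polynomials of the laws $N(\mu,I)$ and $N(0,I+S)$. We use the standard identities
\begin{equation}\label{eq:gen}
\iprod{L_d^\mu}{L_d^{\tilde\mu}}=\frac{\iprod{\mu}{\tilde\mu}^d}{d!},\qquad
\sum_dx^d\iprod{L_d^S}{L_d^{\tilde S}}=\det(I-x^2S\tilde S)^{-1/2}.
\end{equation}
The second is an identity of power series. It follows by Gaussian integration for small $S,\tilde S$, and in general because $L_d^S$ is homogeneous of degree $d/2$ in $S$.

\emph{The regime $k\le n^{1/100}$.} Here $D'\le n^{0.95}$. Put $O=U^T\tilde U$. Then
\[
|\iprod{\theta^\circ}{\tilde\theta^\circ}|\le\beta n'\norm{O}\,\norm{V^T\tilde V},
\qquad\text{so}\qquad
\norm{L_d}_{L^2}^2\le\frac{\beta^d\,\E(n'\norm{O}^2)^d}{d!}.
\]
Given the labels, the entries of $mO$ are independent sums of random signs. The number of terms in each sum is Binomial$(m,1/h)$. All these numbers are at most $2m/h$, except with probability $h^2e^{-m/(3h)}$. Since $m/h\ge n^{0.98}$ and $\norm{O}^2\le h$, the exceptional event contributes at most $1$ to $\E(n'\norm{O}^2)^d$. Otherwise, the even moments of the entries of $O$ are bounded by those of $N(0,2/n')$. Hence $\E(n'\norm{O}^2)^d\le2(2h^2+4d)^d$. Using $x^d/d!\le e^x$, we obtain $\norm{L_d}_{L^2}^2\le2e^{h^2/2}(4e\beta)^d$, which implies \eqref{eq:levels}.

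\emph{The regime $k>n^{1/100}$.} Here $D'\le C(n/k)^{1/6000+\gamma}$ and $m\wedge h\ge(n/k)^{1/100}/4$. Thus $(3D')^{50}\le(m\wedge h)/2$. Odd levels vanish. By \eqref{eq:cov}, $\Tr[(S\tilde S)^j]=\beta^{2j}\tau_j\tau_j'$, where $(\tau'_j)$ is an independent copy of $(\tau_j)$. Expanding the determinant in \eqref{eq:gen} through its logarithm gives
\[
\norm{L_{2d}}_{L^2}^2=\beta^{2d}\sum_{r:\ \sum_jjr_j=d}\
\frac{\big(\E\prod_j\tau_j^{r_j}\big)^2}{\prod_j(2j)^{r_j}r_j!}.
\]
Let $2d\le D'$. Apply H\"older's inequality with exponent $d/j$ for each factor $\tau_j$. Then use Lemma \ref{lem:trace} with an even $q\in[d/j,2d/j]$. The numerator is at most $32^{2d}\prod_j(2d/j)^{r_j}$. Therefore
\[
\norm{L_{2d}}_{L^2}^2\le(32\beta)^{2d}\exp\Big(d\sum_jj^{-2}\Big)\le(100\beta)^{2d},
\]
and \eqref{eq:levels} holds again.

\paragraph{Step 4: part (c).}
Fix $\beta\le1/4000$ small enough for Step 2. Gaussian hypercontractivity states that $\norm{g}_{L^p}\le(p-1)^{d/2}\norm{g}_{L^2}$ for $p\ge2$ and $g$ of Hermite degree $d$. With \eqref{eq:levels}, it shows that $L=\sum_{d\le D'}L_d$ satisfies $\norm{L}_{L^{11}}\le3e^{\ell-3}$. In the Gaussian case, $\E f(Y')=\iprod{f}{L}$, and H\"older's inequality proves (c).

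In the binary case, write $f=\sum_{|I|\le D}\hat f_I\chi_I$ with $\chi_I(y)=\prod_{e\in I}y_e$. Let $\Lambda_I$ be the density of $Z'_I$ relative to the standard Gaussian measure. Given $U$ and $V$, the law of $Z'_I$ is either $N(\mu,I)$ with $\norm{\mu}^2\le D/m\le1$, or $N(0,I+S_I)$ with $\norm{S_I}\le\beta D/m\le1/8$. By \eqref{eq:gen} and convexity, the Hermite components of $\Lambda_I$ satisfy $\sum_d4^d\norm{\Lambda_{I,d}}_{L^2}^2\le e^4$. Hence
\[
|\E\chi_I(Y')-\iprod{\chi_I\circ\sign}{L}|\le8\cdot2^{-D'} .
\]
There are at most $(N+1)^D\le2^{D'}$ sets $I$, and $|\hat f_I|\le\norm{f}_{L^{1.1}}$. It follows that $|\E f(Y')|\le(3e^{\ell-3}+8)\norm{f}_{L^{1.1}}$, which proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:major}}

Let $T_t$ be the noise semigroup of $\Prob_0$. In the Gaussian case, $T_tg(y)=\E g(e^{-t}y+\sqrt{1-e^{-2t}}\,W)$. In the binary case, each entry is resampled with probability $1-e^{-t}$. In both cases, $T_t$ multiplies the degree $d$ component $g_d$ by $e^{-td}$, and the hypercontractive inequality quoted above holds.

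We also use a theorem of Liskevich and Perelmuter \cite{lp}. A symmetric Markov semigroup extends to an analytic semigroup of contractions of $L^p$ on the sector $|\arg z|<\arccos|1-2/p|$. The next lemma is a dual form of the heat smoothing theorem of Mendel and Naor \cite{mn}; see also \cite{ei}.

\begin{lemma}\label{lem:heat}
Let $g\in L^{4.4}$, $\tau\in(0,1]$, and let $d\ge1$ be an integer. Some polynomial $P$ of degree at most $d$ satisfies
$\norm{T_\tau g-P}_{L^{4.4}}\le\exp(-d(\tau/4)^{8/5})\norm{g}_{L^{4.4}}$.
\end{lemma}

\begin{proof}
Normalize $\norm{g}_{L^{4.4}}=1$. By duality, it suffices to bound $\Psi(\tau)$, where $\Psi(z)=\E_0[\xi\,T_zg]$, and $\xi$ has dual norm one and is orthogonal to all polynomials of degree at most $d$.

Since $5\pi/16<\arccos(6/11)$, the function $\Psi$ is analytic and bounded by one for $|\arg z|\le5\pi/16$. On the arc $|z|=4$ of this sector, $\operatorname{Re}z\ge2$. Hypercontractivity gives $\norm{g_j}_{L^{4.4}}\le2^j$, so on the arc
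\[
|\Psi(z)|\le\sum_{j>d}(2e^{-2})^j\le e^{-d}.
\]
Thus the bounded function $\Psi(z)\exp(d(z/4)^{8/5})$ has modulus at most one on the arc and on both rays. The maximum principle completes the proof.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $F\in L^{2.2}$ take values in the $r\times r$ positive semidefinite matrices. Let $t\in(0,1]$ and $\eta\in(0,1/2)$. There is a matrix polynomial $S$ of degree at most $Ct^{-8/5}\log^3(r/\eta)$ such that $S(y)\succeq0$ on $\Omega$ and
$\norm{T_tF-S}_{L^{2.2}}\le\eta\norm{F}_{L^{2.2}}$.
\end{lemma}

\begin{proof}
We start from an inequality of Powers--St{\o}rmer type \cite{ps}. For $A,B\succeq0$,
\begin{equation}\label{eq:ps}
\norm{(A^{1/2}-B^{1/2})^2}\le\norm{A-B}.
\end{equation}
Indeed, let $v$ be a unit eigenvector of $A^{1/2}-B^{1/2}$ with eigenvalue $x$. Then
$|v^T(A-B)v|=|x|\,v^T(A^{1/2}+B^{1/2})v\ge x^2$.
Squaring and summing over an eigenbasis gives \eqref{eq:ps}.

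Let $J=\lceil2\log_2(2/\eta)\rceil$ and $\tau=t/J$. Define $F_0=F$ and
\[
G_j=F_j^{1/2},\qquad F_{j+1}=T_\tau F_j-(T_\tau G_j)^2 .
\]
If $X,X'$ are independent draws from the kernel of $T_\tau$ at $y$, then
\[
F_{j+1}(y)=\tfrac12\E\big(G_j(X)-G_j(X')\big)^2\succeq0 .
\]
By \eqref{eq:ps},
\[
\norm{F_{j+1}(y)}^2\le\tfrac14\E\norm{F_j(X)-F_j(X')}^2\le\tfrac12T_\tau(\norm{F_j}^2)(y).
\]
Hence $\norm{F_j}_{L^{2.2}}\le2^{-j/2}\norm{F}_{L^{2.2}}$. Unrolling the recursion gives
\[
T_tF=\sum_{j<J}T_{(J-1-j)\tau}\big[(T_\tau G_j)^2\big]+F_J .
\]

Apply Lemma \ref{lem:heat} to the entries of $G_j$. We obtain symmetric matrix polynomials $P_j$ of degree at most $d$ with
\[
\norm{T_\tau G_j-P_j}_{L^{4.4}}\le\zeta\norm{G_j}_{L^{4.4}},\qquad \zeta=r^2\exp(-d(\tau/4)^{8/5}).
\]
Let $S=\sum_{j<J}T_{(J-1-j)\tau}[P_j^2]$. It is positive semidefinite everywhere on $\Omega$ and has degree at most $2d$. Note that $\norm{G_j}^2=\Tr F_j\le\sqrt r\norm{F_j}$. For $\zeta\le1$, H\"older's inequality therefore gives
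\[
\norm{T_tF-S}_{L^{2.2}}\le(2^{-J/2}+3J\zeta\sqrt r)\norm{F}_{L^{2.2}} .
\]
The choice $d=\lceil C\tau^{-8/5}\log(r/\eta)\rceil$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:major}]
For $\kappa=(\nu,u)$, write $l_\kappa(y)=\iprod{y}{\nu}-u$. Then $\psi$ is the supremum of $l_\kappa$ over $\cK^+=\cK\cup\{(0,0)\}$.

\paragraph{Step 1: factorization.}
This step is standard \cite{gpt}. Represent each $\kappa\in\cK$ by a feasible matrix $Z_\kappa\succeq0$. After restricting to the span of the ranges of all feasible matrices, we may assume that one of them is positive definite. Strong duality then provides $F^0(y)\succeq0$ such that $\varphi_\cK(y)-l_\kappa(y)=\iprod{F^0(y)}{Z_\kappa}$ for all $\kappa\in\cK$. We take the solution of least norm, which is measurable in $y$.

Put $F=\operatorname{diag}(F^0,\psi-\varphi_\cK,\psi)$. Put $B_\kappa=\operatorname{diag}(Z_\kappa,1,0)$ for $\kappa\in\cK$, and use $\operatorname{diag}(0,0,1)$ for the added point. These matrices have order at most $r=s'+2$, and
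\begin{equation}\label{eq:factor}
\psi(y)-l_\kappa(y)=\iprod{F(y)}{B_\kappa}.
\end{equation}

\paragraph{Step 2: rescaling.}
We rescale in the manner of \cite{bdp}. Choose $\kappa_0=(\nu_0,u_0)\in\cK^+$ with $u_0\le\inf_{\cK^+}u+1$. Put $M=4N/\delta$ and $\mathcal I=\{\kappa\in\cK^+:u\le u_0+M\}$. For $\kappa\in\mathcal I$, the left side of \eqref{eq:factor} is at most $2\norm{y}+M+1$.

Compress all matrices to the span of the ranges of the $F(y)$. A finite sum of the $F(y)$ is then positive definite, so $\{B_\kappa:\kappa\in\mathcal I\}$ is bounded. Compress again to the span of the ranges of these $B_\kappa$. Let $\bar B\succ0$ maximize the determinant over their closed convex hull. Replace $B_\kappa$ by $\bar B^{-1/2}B_\kappa\bar B^{-1/2}$ and $F$ by $\bar B^{1/2}F\bar B^{1/2}$. Identity \eqref{eq:factor} still holds on $\mathcal I$. By first-order optimality of $\bar B$, and because the identity matrix now lies in the hull,
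\[
\Tr B_\kappa\le r\quad(\kappa\in\mathcal I),\qquad \Tr F(y)\le2\norm{y}+M+1 .
\]

\paragraph{Step 3: the polynomial.}
Put $\eta=\delta/(6r^2)$. Since $\norm{F}_{L^{2.2}}\le CM$, Lemma \ref{lem:squares} gives a polynomial $S\succeq0$ of degree at most $Ct^{-8/5}\log^3(s'N/\delta)$ with $\norm{S-T_tF}_{L^{2.2}}\le\eta$. Applying $T_t$ to \eqref{eq:factor} and subtracting, we get
\[
\iprod{T_tF(y)}{B_\kappa-B_{\kappa_0}}=l_{\kappa_0}(e^{-t}y)-l_\kappa(e^{-t}y)\qquad(\kappa\in\mathcal I).
\]
Let $\Pi$ be the orthogonal projection onto the span of these differences $B_\kappa-B_{\kappa_0}$. The display shows that $\Pi T_tF$ is affine in $y$. Hence $\mathcal E=\Pi(S-T_tF)$ is a polynomial. Define
\[
f(y)=l_{\kappa_0}(e^{-t}y)+\iprod{S(y)}{B_{\kappa_0}}+\frac{\norm{\mathcal E(y)}^2}{\eta}+\eta r^2+\frac{\norm{y}^2}{M}.
\]
For $\kappa\in\mathcal I$, we have $\norm{B_\kappa-B_{\kappa_0}}\le2r$, and so
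\[
f(y)-l_\kappa(e^{-t}y)\ge\iprod{S}{B_\kappa}-\iprod{\mathcal E}{B_\kappa-B_{\kappa_0}}+\frac{\norm{\mathcal E}^2}{\eta}+\eta r^2\ge0 .
\]
For $\kappa\notin\mathcal I$, the same difference is at least $M-2\norm{y}+\norm{y}^2/M\ge0$. Thus $f(y)\ge\psi(e^{-t}y)$ on $\Omega$.

Finally, $T_t\psi(y)=l_{\kappa_0}(e^{-t}y)+\iprod{T_tF(y)}{B_{\kappa_0}}$. Therefore
\[
\norm{f-T_t\psi}_{L^{1.1}}\le r\eta+\eta+\eta r^2+2N/M\le\delta .
\]
Since $T_t$ is a contraction of $L^{1.1}$, the lemma follows.
\end{proof}

\end{document}
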